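# Fixed points and extinction in general branching processes with countably many types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Galton–Watson processes with countably many types, with no restriction on the types that a parent may produce. For lower Hessenberg processes, Braunsteins and Hautphenne found a continuum of fixed points of the progeny generating function between the global and partial extinction probability vectors $q$ and $\tilde q$. They also gave a global extinction criterion. We prove that the continuum exists for every process with $q\ne\tilde q$, as they later conjectured in the irreducible case, and we describe its one- and two-dimensional projections. We then give a global extinction criterion that needs no moment assumption. Under second moment and non-degeneracy conditions, we show that global extinction and the equality $q=\tilde q$ are both decided by electrical networks built from the mean progeny matrix.

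**Keywords:** infinite-type branching process; fixed point; extinction criterion; effective resistance; strong local survival.

## 1. Introduction

In a multitype Galton–Watson branching process (MGWBP), individuals reproduce independently according to laws that depend on their types. Let $\mathcal X$ be the countable set of types, and let $Z_n=(Z_{n,x})_{x\in\mathcal X}$ count the individuals of each type in generation $n$. For $A\subseteq\mathcal X$, put
$$q_x(A)=\mathbb P_x\Big(\sum_{y\in A}Z_{n,y}\to0\Big),$$
where $\mathbb P_x$ is the law of the process started from one individual of type $x$. The *global extinction probability vector* is $q=q(\mathcal X)$. The *partial extinction probability vector* $\tilde q$ records the probabilities that every single type eventually disappears. All these vectors lie in
$$S=\{s\in[0,1]^{\mathcal X}:G(s)=s\},$$
where $G$ is the progeny generating vector. For an irreducible non-singular process with finitely many types, $S=\{q,\mathbf 1\}$, and the spectral radius of the mean progeny matrix $M$ decides whether $q=\mathbf 1$. Both statements fail with infinitely many types.

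Braunsteins and Hautphenne [6] studied *lower Hessenberg branching processes* (LHBPs), in which $\mathcal X=\{0,1,\dots\}$ and the children of a type-$i$ parent have types at most $i+1$. For irreducible non-singular LHBPs they showed that the $x$th entries of the fixed points form the set $[q_x,\tilde q_x]\cup\{1\}$ [6, Theorem 1]. Their proof uses the fact that a fixed point of an LHBP is determined by one entry. In [7] they conjectured that any irreducible process with $q<\tilde q$ has a continuum of fixed points from $q$ to $\tilde q$. They also conjectured that the non-differentiable boundary points of the projections of $S$ correspond to the vectors $q(A)$.

Bertacchi, Braunsteins, Hautphenne and Zucca [2] proved that, for irreducible non-singular processes, every fixed point other than $\mathbf 1$ lies below $\tilde q$. They left the continuum open. Bertacchi and Zucca [4] conjectured that $S$ is either finite or uncountable. Tan and Zhang [16] constructed countably many fixed points for a class of translation-invariant processes.

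Extinction criteria are also incomplete. The matrix $M$ does not in general decide whether $q=\mathbf 1$ [17]. For LHBPs, [6, Theorem 5] gives a series criterion, derived from Kersting's theorem on varying environments [9], and [7] gives a version on a strip. Both require second moment bounds on an embedded process. For general type spaces, Maillard and Tough [12] give a criterion in terms of a generalised principal eigenvalue, which leaves the critical value undecided.

Our results are the following.

- *(i)* In any MGWBP, two ordered fixed points below $\tilde q$ are joined by a monotone path of fixed points (Theorem 1). This proves the continuum conjecture of [7], and the conjecture of [4] on $S$ for irreducible processes. We also describe the one- and two-dimensional projections (Theorem 2). The differentiability conjecture of [7] is false (Proposition 1).
- *(ii)* In any MGWBP, the survival probability is given, within a factor of two, by a variational formula (Theorem 3). For LHBPs we obtain a series criterion without moment conditions (Theorem 5).
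- *(iii)* Under two conditions on the offspring laws, $1-q_x$ is comparable to an effective conductance that depends only on $M$ (Theorem 4). This criterion has no undecided case, and it implies the global extinction criterion of [6].
- *(iv)* Under the same conditions, $M$ decides whether $q=\tilde q$ in an irreducible process (Theorem 6). This settles the case left open in Example 2 of [6].

Several ideas come from earlier work. The truncation in Section 3 is that of [6], applied to arbitrary finite sets. Theorem 3 extends Lyons' capacity estimate for percolation on trees [10] to dependent siblings, and uses an elementary inequality of the kind used by Marchal [13]. Comparison with linear fractional laws goes back to Agresti [1], and the multitype laws that we use appear in [3]. The closest precedent for Theorem 4 is the result of Pemantle and Peres [15] that single-type Galton–Watson trees with equal means and finite variances have the same polar sets. Hutchcroft [8] and Bertacchi and Zucca [5] give one-sided comparisons between ordered offspring laws.

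Sections 2 and 3 set up the tools. Section 4 treats fixed points and Section 5 treats extinction criteria. Section 6 contains two examples, and Section 7 concerns strong local survival. The examples are proved in the Appendix.

Products, powers, inequalities and scalar functions of vectors are taken entry by entry. We write $a<b$ when $a\le b$ and $a\ne b$.

## 2. Preliminaries

Every individual has finitely many children. For a finitely supported integer vector $z$, write $s^z=\prod_ys_y^{z_y}$, with $0^0=1$. Then
$$G_x(s)=\mathbb E_x\,s^{Z_1},\qquad M_{xy}=\mathbb E_xZ_{1,y}.$$
We give $[0,1]^{\mathcal X}$ the product topology, in which it is compact. The map $G$ is nondecreasing, and it is continuous by dominated convergence. The vector $q=\lim_nG^n(\mathbf 0)$ is the minimal element of $S$ [14]. We write $\mathcal E_p$ for the event of partial extinction, and set
$$\tilde S=\{s\in S:s\le\tilde q\}.$$

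The process is *irreducible* if every type can have descendants of every type. An irreducible process is *non-singular* if some type has probability less than one of having exactly one child. Neither property is assumed unless stated.

We use three published results.

- **(F1)** [2, Theorem 3.1] If the process is irreducible and non-singular, then $S=\tilde S\cup\{\mathbf 1\}$.
- **(F2)** [2, Theorem 4.1] For any process and any $A,B\subseteq\mathcal X$, the following are equivalent:
  - $q_x(A)<q_x(B)$ for some $x$;
  - from some initial type, the process has positive probability of surviving in $A$ without ever visiting $B$;
  - $\inf\{(1-q_x(B))/(1-q_x(A)):q_x(A)<1\}=0$.
- **(F3)** [7, Corollary 4.1] If the process is irreducible and $B$ is finite and non-empty, then $q(B)=\tilde q$.

## 3. The process stopped outside a finite set

Let $F\subseteq\mathcal X$ be finite. Construct $\{Z^F_n\}$ from $\{Z_n\}$ by freezing each line of descent at its first individual with type outside $F$. A frozen individual is counted in all later generations. Let $\tau_F$ be the first $n$ at which $Z_n^F$ contains no type in $F$. When $\tau_F<\infty$, the vector $Y^F=Z^F_{\tau_F}$ counts finitely many individuals. Define
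$$g^F_x(s)=\mathbb E_x\big[s^{Y^F};\ \tau_F<\infty\big],\qquad x\in\mathcal X,\ s\in[0,1]^{\mathcal X}.$$
The next lemma shows that $g^F$ maps every vector to a solution of the fixed point equations indexed by $F$, and that it fixes each element of $\tilde S$.

**Lemma 1.** *The map $g^F$ is continuous and nondecreasing. Moreover:*

*(i) $g^F_x(s)=G_x(g^F(s))$ for all $x\in F$ and all $s$;*

*(ii) $g^F(s)=s$ for all $s\in\tilde S$.*

**Proof.** Monotonicity is clear, and continuity follows from dominated convergence. Let $x\in F$. Then $\tau_F<\infty$ if and only if the same holds for the subtree of each child of the root. In that case $Y^F$ is the sum of the corresponding vectors. Conditioning on the first generation gives (i).

Let $s\in\tilde S$. Since $s$ is also a fixed point for the stopped process,
$$s_x=\mathbb E_x\big[s^{Y^F};\tau_F\le n\big]+\mathbb E_x\big[s^{Z^F_n};\tau_F>n\big].$$
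The first term tends to $g_x^F(s)$. In the original process, the individuals counted by $Z^F_n$ are the roots of finitely many independent subtrees, which contain all but finitely many individuals. Hence $\tilde q^{Z_n^F}$ is the conditional probability of $\mathcal E_p$ given the stopped process up to time $n$. The second term is therefore at most
$$\mathbb E_x\big[\tilde q^{Z^F_n};\tau_F>n\big]=\mathbb P_x(\mathcal E_p,\ \tau_F>n).$$
This tends to $\mathbb P_x(\mathcal E_p,\ \tau_F=\infty)$, which is zero because $F$ is finite. ∎

## 4. Fixed points and extinction probabilities

A *monotone path* from $a$ to $b$ is a continuous nondecreasing map on a compact interval whose values at the endpoints are $a$ and $b$. Throughout this section, $F_k$ are finite sets increasing to $\mathcal X$.

**Theorem 1.** *Consider any MGWBP with countably many types.*

*(i) If $a,b\in\tilde S$ and $a\le b$, then $\tilde S$ contains a monotone path from $a$ to $b$. In particular, every element of $\tilde S$ lies on a monotone path of fixed points from $q$ to $\tilde q$.*

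*(ii) If $s\in S$ and $A=\{x:s_x<1\}$, then $S$ contains a monotone path from $q(A)$ to $s$.*

**Proof.** (i) Choose summable weights $\lambda_x>0$ and put $\|s\|=\sum_x\lambda_x|s_x|$. This norm induces the product topology on $[0,1]^{\mathcal X}$. For ordered elements $s\le s'$ of this space,
$$\|s'-s\|=\|s'\|-\|s\|.\tag{4.1}$$
By Lemma 1, the map $t\mapsto g^{F_k}((1-t)a+tb)$, $t\in[0,1]$, is a monotone path from $a$ to $b$. By continuity and (4.1), for each $r\in[\|a\|,\|b\|]$ this path has exactly one point $\zeta_k(r)$ of norm $r$. The map $\zeta_k$ is nondecreasing, and
$$\|\zeta_k(r)-\zeta_k(r')\|=|r-r'|.$$
By the Arzelà–Ascoli theorem, a subsequence of $(\zeta_k)$ converges uniformly to a monotone path $\zeta$ from $a$ to $b$.

Fix $x$ and $r$. For all large $k$, Lemma 1(i) shows that $\zeta_k(r)$ solves $s_x=G_x(s)$. By continuity of $G$, so does $\zeta(r)$. Since $\zeta(r)\le b\le\tilde q$, the path lies in $\tilde S$. The last assertion follows by joining $q$ to the given element, and that element to $\tilde q$.

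(ii) If $x\notin A$, then $G_x(s)=1$, so type $x$ has no children in $A$. Deleting the types outside $A$ thus gives an MGWBP on $A$. Its fixed points, extended by ones, lie in $S$, and its global extinction vector extends to $q(A)$. We may therefore assume that $A=\mathcal X$.

The bounded martingale $s^{Z_n}$ converges almost surely to a limit $\Pi$. This limit is the product of the corresponding limits for the children of the root. Hence
$$s^{[\theta]}_x=\mathbb E_x\Pi^\theta\quad(1\le\theta<\infty),\qquad s_x^{[\infty]}=\mathbb P_x(\Pi=1)$$
define elements of $S$. They depend continuously and monotonically on $\theta\in[1,\infty]$, and $s^{[1]}=s$.

Whenever $Z_{n,y}\ge1$, we have $s^{Z_n}\le s_y<1$. So $\Pi=1$ implies partial extinction, and $s^{[\infty]}\in\tilde S$. By (i), a monotone path joins $q$ to $s^{[\infty]}$. Concatenating the two paths completes the proof. ∎

The same approximation describes the projections of $\tilde S$ on one or two coordinates.

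**Theorem 2.** *For any MGWBP and any types $x\neq y$,*
$$\{s_x:s\in\tilde S\}=[q_x,\tilde q_x],$$
*and there are nondecreasing functions $f_-\le f_+$ on this interval such that*
$$\{(s_x,s_y):s\in\tilde S\}=\{(u,v):q_x\le u\le\tilde q_x,\ f_-(u)\le v\le f_+(u)\}.$$

**Proof.** The first statement follows from Theorem 1(i) and the minimality of $q$. Let $f_-(u)$ and $f_+(u)$ be the minimum and maximum of $s_y$ on the compact set $\{s\in\tilde S:s_x=u\}$. Suppose they are attained at $a$ and $b$ respectively. A monotone path from $q$ to $a$ shows that $f_-(u')\le f_-(u)$ for $u'\le u$. A monotone path from $b$ to $\tilde q$ shows that $f_+(u')\ge f_+(u)$ for $u'\ge u$.

Now let $a_y\le v\le b_y$. For $\alpha,\beta\in[0,1]$, put
$$\Gamma(\alpha,\beta)=g^{F_k}\big((1-\alpha)(1-\beta)q+\alpha(1-\beta)a+(1-\alpha)\beta b+\alpha\beta\tilde q\big).$$
By Lemma 1, $\Gamma$ is continuous, $\Gamma\le\tilde q$, and
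$$\Gamma_x(0,\beta)\le b_x=u=a_x\le\Gamma_x(1,\beta),\qquad \Gamma_y(\alpha,0)\le a_y\le v\le b_y\le\Gamma_y(\alpha,1).$$
By the Poincaré–Miranda theorem, $\Gamma$ takes a value $s^{(k)}$ with $(s^{(k)}_x,s^{(k)}_y)=(u,v)$. By Lemma 1(i), any limit point of $(s^{(k)})$ lies in $\tilde S$. ∎

**Corollary 1.** *(i) For an irreducible non-singular MGWBP,*
$$\{s_x:s\in S\}=[q_x,\tilde q_x]\cup\{1\}\qquad\text{for all }x\in\mathcal X,$$
*and $S$ has one, two or continuum many elements.*

*(ii) For any MGWBP, either every fixed point is of the form $q(A)$, or $S$ has the cardinality of the continuum.*

**Proof.** Part (i) follows from Theorem 2 and (F1). Part (ii) follows from Theorem 1(ii). ∎

Part (i) is [6, Theorem 1] without the lower Hessenberg assumption. The supercritical processes of [16] satisfy $q<\tilde q=\mathbf 1$, so by Theorem 1 they too have a continuum of fixed points.

## 5. Extinction criteria

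We first give a criterion that holds for every process. A *weighting* $w$ consists of a set $D\subseteq\mathcal X$ and numbers $w_x(z,y)\ge0$ for $x,y\in D$. A type-$x$ parent with offspring vector $z$ gives weight $w_x(z,y)$ to each of its type-$y$ children, and weight zero to children outside $D$. We require that the total weight
$$T=\sum_{y\in D}Z_{1,y}\,w_x(Z_1,y)$$
has mean one under $\mathbb P_x$, for each $x\in D$. For $x,y\in D$, set
$$\eta_x=\operatorname{Var}_xT,\qquad Q_{xy}=\mathbb E_x\big[Z_{1,y}\,w_x(Z_1,y)^2\big],\qquad J_x(w)=1+\sum_{n\ge0}(Q^n\eta)_x,$$
with $0\cdot\infty=0$. Let $J_x$ be the infimum of $J_x(w)$ over all weightings with $x\in D$, where $\inf\emptyset=\infty$.

**Theorem 3.** *For any MGWBP and any type $x$,*
$$\frac1{J_x}\le1-q_x\le\frac2{J_x}.$$
*In particular, $q_x<1$ if and only if $\sum_n(Q^n\eta)_x<\infty$ for some weighting with $x\in D$.*

**Proof.** Given a weighting, assign to each individual the product of the weights along its line of descent. Let $W_n$ be the sum of these products over generation $n$. Then $\mathbb E_xW_n=1$, and conditioning on the first generation gives
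$$\operatorname{Var}_xW_{n+1}=\eta_x+\sum_yQ_{xy}\operatorname{Var}_yW_n.$$
Hence $\mathbb E_xW_n^2\le J_x(w)$. The Cauchy–Schwarz inequality gives $\mathbb P_x(Z_n\ne\mathbf 0)\ge1/J_x(w)$, which proves the lower bound.

For the upper bound, take $D=\{y:q_y<1\}$; there is nothing to prove if $x\notin D$. Let $\psi(t)=(1-t)/(1+t)$ and $C_y=\psi(q_y)$, so that $q_y=\psi(C_y)$. For $t,t'\ge0$,
$$\psi(t)\psi(t')=\psi\Big(\frac{t+t'}{1+tt'}\Big)\ge\psi(t+t').$$
Put $\Sigma=\sum_yZ_{1,y}C_y$. Since each $\psi(C_y)$ is non-negative, induction on the number of children gives $q^{Z_1}\ge\psi(\Sigma)$. Taking expectations,
$$\beta_x:=\mathbb E_x\frac{\Sigma}{1+\Sigma}\ge\frac{1-q_x}2.$$
Thus $w_x(Z_1,y)=C_y/(\beta_x(1+\Sigma))$ defines a weighting on $D$. For every $x\in D$, it satisfies
$$\eta_x+\sum_{y\in D}\frac{Q_{xy}}{C_y}=\frac1{\beta_x^2}\,\mathbb E_x\frac{\Sigma^2+\Sigma}{(1+\Sigma)^2}-1=\frac1{\beta_x}-1\le\frac1{C_x}.$$
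Iterating this inequality gives $J_x(w)\le1+1/C_x=2/(1-q_x)$. ∎

We next look for a criterion that involves only $M$. From now on we assume that the row sums of $M$ are finite; they need not be bounded.

For a finite path $\omega=(x_0,\dots,x_n)$, put $M(\omega)=\prod_{i<n}M_{x_ix_{i+1}}$. We consider only paths whose steps correspond to positive entries of $M$. If $\theta$ is a probability measure on infinite paths from $x$, let $\theta(\omega)$ be the mass of the paths that begin with $\omega$. Define
$$R_x(M)=\inf_\theta\sum_\omega\frac{\theta(\omega)^2}{M(\omega)}\in[1,\infty].\tag{5.1}$$
The sum, called the *energy* of $\theta$, runs over all finite paths from $x$, including the path of length zero. By Thomson's principle [11], $R_x(M)-1$ is the effective resistance of the tree of paths from $x$, when the edge leading to $\omega$ has conductance $M(\omega)$.

The *geometric process* with mean progeny matrix $M$ has generating vector
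$$G^\circ_x(s)=\frac1{1+(M(\mathbf 1-s))_x}.$$
A type-$x$ parent in this process has a geometric number of children, whose types are independent with law proportional to row $x$ of $M$. We mark its extinction vectors with the superscript $\circ$. We also write
$$H(v)=\mathbf 1-G(\mathbf 1-v),\qquad H^\circ(v)=\mathbf 1-G^\circ(\mathbf 1-v)=\frac{Mv}{\mathbf 1+Mv}.$$
The next lemma is the series–parallel law for the tree of paths.

**Lemma 2.** *For every $x$, $1-q_x^\circ=1/R_x(M)$.*

**Proof.** Let $c_x=1/R_x(M)$. Decompose $\theta$ into the law $\pi$ of its first step and the conditional laws of the remaining path. This gives
$$R_x(M)=1+\inf_\pi\sum_y\frac{\pi_y^2R_y(M)}{M_{xy}}=1+\frac1{(Mc)_x}.$$
The last step is the Cauchy–Schwarz inequality, with equality for $\pi_y\propto M_{xy}c_y$; both sides are infinite if $(Mc)_x=0$. Hence $c=H^\circ(c)$, and $c\le\mathbf 1-q^\circ$ by minimality of $q^\circ$.

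Conversely, let $v=\mathbf 1-q^\circ$ and suppose $v_x>0$. On $\{y:v_y>0\}$, consider the Markov chain with transition probabilities $P_{yz}=M_{yz}v_z/(Mv)_y$. Its law has energy $\sum_n(N^n\mathbf 1)_x$, where $N_{yz}=M_{yz}v_z^2/(Mv)_y^2$. The equation $v=H^\circ(v)$ gives $\mathbf 1+N(1/v)=1/v$. By iteration, the energy is at most $1/v_x$. ∎

Let $V_{x,yz}=\mathbb E_x[Z_{1,y}(Z_{1,z}-\mathbb 1\{y=z\})]$ denote the second factorial moments. We consider two conditions.

**(C1)** There is $\delta\in(0,1]$ such that $\mathbb P_x\big(\sum_{y\in B}Z_{1,y}\ne1\big)\ge\delta$ for all $x\in\mathcal X$ and $B\subseteq\mathcal X$.

**(C2)** There is $K\in[0,\infty)$ such that $\sum_{y,z}V_{x,yz}v_yv_z\le K\big[(Mv)_x^2+(Mv^2)_x\big]$ for all $x\in\mathcal X$ and $v\in[0,1]^{\mathcal X}$.

Condition (C1) holds if the probability of having no children is bounded away from zero. Condition (C2) holds if $V_{x,yz}\le KM_{xy}M_{xz}$. Since $2v_yv_z\le v_y^2+v_z^2$, it also holds if $\sum_zV_{x,yz}\le KM_{xy}$, and hence if the number of children is uniformly bounded. Independent Poisson offspring numbers satisfy both conditions for any $M$, and so does the geometric process.

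The maps $H$ and $H^\circ$ need not be ordered. The key step is that they become comparable after a change of variable. Let
$$\chi(t)=\frac{\delta}{100}\Big(t+\frac{t^2}4\Big),\qquad \phi(t)=\frac t{2K+1-Kt},\qquad t\in[0,1].$$

**Lemma 3.** *Let $v\in[0,1]^{\mathcal X}$.*

*(i) Under (C1), $\chi(H(v))\le H^\circ(\chi(v))$.*

*(ii) Under (C2), $\phi(H^\circ(v))\le H(\phi(v))$.*

**Proof.** (i) Fix $x$, put $h=H_x(v)$, and assume $h>0$. Let $t_1,\dots,t_N$ be the values of $v$ at the types of the children of a type-$x$ individual. Put
$$U_j=1-\prod_{i\le j}(1-t_i),\qquad U=U_N,\qquad d_j=U_j-U_{j-1}=t_j(1-U_{j-1})\le t_j.$$
Then $\mathbb E_xU=h$ and $\Delta:=\sum_jt_j-U=\sum_jt_jU_{j-1}\ge0$. Moreover,
$$U^2=\sum_j(2d_jU_{j-1}+d_j^2)\le2\Delta+\sum_jd_jt_j.\tag{5.2}$$
It follows that $\sum_j(t_j+t_j^2/4)\ge U+U^2/4+\Delta/2$. Taking expectations,
$$\big(M(v+v^2/4)\big)_x\ge h+\frac{h^2}4+\mathbb E_x\Big[\frac\Delta2+\frac{(U-h)^2}4\Big].\tag{5.3}$$

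Let $B=\{y:v_y>h/4\}$. By (C1), with probability at least $\delta$ one of the following occurs.

- At least two children have types in $B$. If their indices are $i<j$, then $\Delta\ge t_jU_{j-1}\ge t_jt_i\ge h^2/16$.
- No child has type in $B$, and $U\ge h/2$. Then (5.2) gives $2\Delta\ge U(U-h/4)\ge h^2/8$.
- No child has type in $B$, and $U<h/2$. Then $(U-h)^2\ge h^2/4$.

So the expectation in (5.3) is at least $\delta h^2/32$. Put $u=\chi(h)$, and note that $u\le\delta h/80\le1/2$. Multiplying (5.3) by $\delta/100$ gives
$$(M\chi(v))_x\ge u+\frac{\delta^2h^2}{3200}\ge u+2u^2\ge\frac u{1-u}.$$
This says that $H_x^\circ(\chi(v))\ge u$.

(ii) Put $L=2K+1$ and $m=(Mv)_x$, and assume $m>0$. Mark each type-$y$ child independently with probability $\phi(v_y)$, and give it weight $L-Kv_y$ if it is marked. The total weight $T$ has mean $m$. By (C2),
$$\mathbb E_xT^2=\sum_{y,z}V_{x,yz}v_yv_z+\sum_yM_{xy}v_y(L-Kv_y)\le Km^2+Lm.$$
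The Cauchy–Schwarz inequality now gives
$$H_x(\phi(v))=\mathbb P_x(T>0)\ge\frac m{L+Km}\ge\frac m{L+(K+1)m}=\phi\Big(\frac m{1+m}\Big).$$
∎

**Theorem 4.** *Let $A\subseteq\mathcal X$ and $x\in\mathcal X$.*

*(i) Under (C1), $1-q_x(A)\le(100/\delta)\,(1-q^\circ_x(A))$.*

*(ii) Under (C2), $1-q_x(A)\ge(1-q_x^\circ(A))/(2K+1)$.*

*In particular, under both conditions,*
$$\frac1{(2K+1)R_x(M)}\le1-q_x\le\frac{100}{\delta R_x(M)},$$
*so $q_x=1$ if and only if $R_x(M)=\infty$.*

**Proof.** Let $H_A(v)$ equal $1$ on $A$ and $H(v)$ off $A$. The $x$th entry of $H^m(H_A^n(\mathbf 0))$ is the $\mathbb P_x$-probability that a type in $A$ appears in one of the generations $m,\dots,m+n-1$. Therefore
$$\mathbf 1-q(A)=\lim_{m\to\infty}\lim_{n\to\infty}H^m(H_A^n(\mathbf 0)).$$
The same formula holds for the geometric process, with $H_A^\circ$ defined in the same way.

Since $\chi(1)\le1$ and $\phi(1)\le1$, Lemma 3 remains true for the pair $H_A,H_A^\circ$. All these maps are nondecreasing, and $\chi(0)=\phi(0)=0$. Iterating and taking limits, we obtain
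$$\chi(\mathbf 1-q(A))\le\mathbf 1-q^\circ(A)\ \text{ under (C1)},\qquad \phi(\mathbf 1-q^\circ(A))\le\mathbf 1-q(A)\ \text{ under (C2)}.$$
As $\chi(t)\ge\delta t/100$ and $\phi(t)\ge t/(2K+1)$, this proves (i) and (ii). The last statement follows from Lemma 2, with $A=\mathcal X$. ∎

**Remark 1.** Neither condition can be dropped. If type $k$ always has a single child, of type $k+1$, then (C2) holds and $R_0(M)=\infty$, but $q=\mathbf 0$. Example 1 of [6], built from Poisson laws, gives processes that satisfy (C1) and share the same $M$, of which some can survive and others cannot.

The usual bounds on resistance yield two explicit tests. The first is the Nash-Williams bound [11].

**Corollary 2.** *(i) Under (C1), if $\sum_n1/(M^n\mathbf 1)_x=\infty$, then $q_x=1$.*

*(ii) Under (C2), if a strictly positive vector $h$ satisfies $Mh=h$ and $\sum_n(M^nh^2)_x<\infty$, then $q_x<1$.*

**Proof.** (i) By the Cauchy–Schwarz inequality, the paths of length $n$ contribute at least $1/(M^n\mathbf 1)_x$ to the energy of any $\theta$. So $R_x(M)=\infty$.

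(ii) The measure given by $\theta(\omega)=M(\omega)h_{x_n}/h_x$ has energy $h_x^{-2}\sum_n(M^nh^2)_x$. So $R_x(M)<\infty$.

Both parts now follow from Theorem 4 and Lemma 2. ∎

We return to an irreducible non-singular LHBP with $\tilde q=\mathbf 1$. Let $\xi_k$ have the law of $Y^F_{k+1}$ under $\mathbb P_k$, where $F=\{0,\dots,k\}$. Write
$$\mu_k=\mathbb E\xi_k,\qquad a_k=\mathbb E[\xi_k(\xi_k-1)],\qquad m_{0\to k}=\mu_0\cdots\mu_k.$$
The *embedded process* is the MGWBP in which type $k$ has $\xi_k$ children, all of type $k+1$. By [6, Corollary 2 and Theorem 5], its global extinction vector is $q$, and $0<\mu_k<\infty$.

**Theorem 5.** *Consider an irreducible non-singular LHBP with $\tilde q=\mathbf 1$.*

*(i) We have $q<\mathbf 1$ if and only if there are integers $b_k\ge1$ such that the means $\bar\mu_k$ and variances $\bar\sigma_k^2$ of $\min(\xi_k,b_k)$ satisfy*
$$\sum_{k\ge0}\frac{\bar\sigma_k^2}{\bar\mu_0\cdots\bar\mu_{k-1}\,\bar\mu_k^2}<\infty.\tag{5.4}$$

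*(ii) If $\sup_k\mathbb P(\xi_k=1)<1$ and $\sum_k1/m_{0\to k}=\infty$, then $q=\mathbf 1$. If $\sup_ka_k/(\mu_k+\mu_k^2)<\infty$ and $\sum_k1/m_{0\to k}<\infty$, then $q<\mathbf 1$.*

**Proof.** By irreducibility, $q<\mathbf 1$ if and only if every entry of $q$ is less than one.

(i) In the embedded process, let a type-$k$ parent with $j\ge1$ children give each of them weight $\min(j,b_k)/(j\bar\mu_k)$. Then $\eta_k=\bar\sigma_k^2/\bar\mu_k^2$ and $Q_{k,k+1}\le1/\bar\mu_k$. By Theorem 3, (5.4) implies $q_0<1$.

Conversely, suppose $v_k=1-q_k>0$ for all $k$. Take $b_k=\lceil2/v_{k+1}\rceil$, and write $t=v_{k+1}$ and $\ell=\min(j,b_k)$. We claim that
$$\ell t-\big(1-(1-t)^j\big)\ge\ell(\ell-1)t^2/6\qquad\text{for all }j\ge0.$$
If $j\le b_k$, the left side equals $t\sum_{i<j}(1-(1-t)^i)$, and $1-(1-t)^i\ge it/(1+it)\ge it/3$ because $it\le2$. If $j>b_k$, the left side is at least $b_kt-1\ge b_kt/2\ge b_k(b_k-1)t^2/4$. This proves the claim.

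Set $j=\xi_k$ and take expectations. With $\bar a_k=\bar\sigma_k^2+\bar\mu_k^2-\bar\mu_k$, we get $\bar\mu_kv_{k+1}-v_k\ge\bar a_kv_{k+1}^2/6$. Hence
$$\frac1{v_k}\ge\frac1{\bar\mu_kv_{k+1}}+\frac{\bar a_k}{6\bar\mu_k^2}.$$
The positive numbers $r_k=6/v_k-1$ therefore satisfy $r_k\ge\bar\sigma_k^2/\bar\mu_k^2+r_{k+1}/\bar\mu_k$. By iteration, the series (5.4) is at most $r_0$.

(ii) The embedded process has only one infinite path from type $0$, so (5.1) equals $1+\sum_k1/m_{0\to k}$. For this process the two supremum conditions are (C1) and (C2). Apply Theorem 4 and Lemma 2. ∎

The criterion in [6, Theorem 5] assumes $\sup_ka_k/\mu_k<\infty$ and $\inf_k\mathbb P_k(Z_{1,k+1}\ge2)>0$. These assumptions imply both supremum conditions in (ii).

## 6. Illustrative examples

The first example disproves the differentiability conjecture of [7], within the class of processes on a strip for which it was formulated.

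**Example 1.** The types are pairs $\langle k,i\rangle$, with *level* $k\ge0$ and *phase* $i\in\{1,2\}$. Let
$$\varepsilon_k=2^{-k-1},\qquad N_k=4^{k+1},\qquad D_k=\prod_{j<k}(2N_j).$$
With probability $1-\varepsilon_k$, a type-$\langle k,i\rangle$ individual has a single child, of type $\langle k+1,i\rangle$. Otherwise it *bursts*, and has $N_k$ children of each of the two types in level $k+1$. Given a burst, with probability $\varepsilon_k/(4D_k)$ it also has one child of each of the two types in level $0$. This process is irreducible and non-singular.

**Proposition 1.** *In Example 1, there is $p\in(0,1)$ such that the projection of $S$ on level $0$ is*
$$\Lambda\cup\{(t,t):p\le t\le1\},$$
*where $\Lambda\subseteq[0,p]^2$ is homeomorphic to a closed square and contains $(p,p)$. No vector $q(A)$ projects to $(p,p)$.*

Three arcs of the boundary thus meet at $(p,p)$. The closed curve $\partial\Lambda$ is itself singular there, because both coordinates attain their maximum at that point.

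The second example shows that the series $\sum_k1/m_{0\to k}$ can give the wrong answer for an LHBP, even with Poisson offspring of bounded mean. Theorem 4 still applies.

**Example 2.** Let $\mathcal X=\{0,1,\dots\}$ and $\alpha>0$. Consider any process satisfying (C1) and (C2) whose only non-zero means are
$$M_{k,k+1}=\frac12\Big(\frac{k+2}{k+1}\Big)^{\alpha+1}\quad(k\ge0),\qquad M_{k,k-1}=\frac12\Big(\frac k{k+1}\Big)^{\alpha+1}\quad(k\ge1).$$

**Proposition 2.** *In Example 2, $\tilde q=\mathbf 1$, and $q=\mathbf 1$ if and only if $\alpha\le2$. The series $\sum_k1/m_{0\to k}$ diverges if and only if $\alpha\le1$.*

## 7. Strong local survival

An irreducible process has *strong local survival* if $q=\tilde q<\mathbf 1$. In [6, Theorem 8] this property is characterised for LHBPs whose mean matrix has a suitable block decomposition. The constants in Theorem 4 do not depend on the initial type, and this leads to a criterion with no assumption on the shape of $M$.

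Put $\rho=\tilde q^\circ$, whose entries are positive because $\rho=G^\circ(\rho)$, and let
$$\hat M_{xy}=\rho_xM_{xy}\rho_y.$$
This matrix depends only on $M$.

**Theorem 6.** *Assume (C1) and (C2). For all $A,B\subseteq\mathcal X$,*
$$q(A)\ge q(B)\iff q^\circ(A)\ge q^\circ(B).$$
*If the process is irreducible, then*
$$q=\tilde q\iff R_x(\hat M)=\infty\ \text{ for all }x.$$

**Proof.** By Theorem 4, $q_x(A)<1$ if and only if $q_x^\circ(A)<1$. For such $x$, the ratio $(1-q_x(B))/(1-q_x(A))$ is within a constant factor of its counterpart for the geometric process, uniformly in $x$. The first statement follows from (F2).

In the irreducible case, the first statement and (F3) show that $q=\tilde q$ if and only if $q^\circ=\rho$. Since $1+(M(\mathbf 1-\rho))_x=1/\rho_x$,
$$\frac{G_x^\circ(\rho s)}{\rho_x}=\frac1{1+(\hat M(\mathbf 1-s))_x}.$$
Iterating from $s=\mathbf 0$ shows that $q^\circ/\rho$ is the global extinction vector of the geometric process with matrix $\hat M$. Lemma 2 completes the proof. ∎

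Example 2 of [6] is the family of LHBPs whose non-zero means are $M_{0,1}=1$ and
$$M_{k,k-1}=\gamma\,\frac{k+1}k,\qquad M_{k,k+1}=(1-\gamma)\frac{k+1}k\qquad(k\ge1),$$
and which satisfy $\sup_{k,i,j}V_{k,ij}<\infty$ and $\inf_k\mathbb P_k(Z_{1,k+1}\ge2)>0$. Proposition 3 of [6] classifies these processes for every $\gamma\ne1/2$. The remaining case is as follows.

**Proposition 3.** *If $\gamma=1/2$, then $q=\tilde q<\mathbf 1$.*

## 8. Conclusion

The continuum of fixed points between $q$ and $\tilde q$ does not depend on the lower Hessenberg structure. Under (C1) and (C2), the mean progeny matrix alone determines which of the inequalities in $q\le\tilde q\le\mathbf 1$ are strict for an irreducible process.

Some questions remain. The general criteria are variational, and we have reduced them to explicit series only in special cases. We have not described the projections of $S$ in dimension three or more. Finally, Proposition 1 rules out one geometric way of recognising the vectors $q(A)$ within $S$, and we do not offer a replacement.

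## Appendix: Proofs related to the examples

**Proof of Proposition 1.** A level-$0$ individual has at most $D_k$ descendants in level $k$ along lines that do not return to level $0$. Its mean number of first-return descendants in level $0$ is therefore at most $\sum_k2D_k\,\varepsilon_k/(4D_k)=1/2$. So, almost surely, only finitely many individuals ever occupy level $0$, and the same then holds for each level. Thus $\tilde q=\mathbf 1$, and the lowest occupied level tends to infinity. Also $q=\mathbf 0$, because every individual has a child.

Let $\mathcal B$ be the event that only finitely many bursts occur. By symmetry, $p=\mathbb P_{\langle0,i\rangle}(\mathcal B)$ does not depend on $i$. We have $p\ge\kappa:=\prod_k(1-\varepsilon_k)>0$. By following a bursting child of each bursting individual, we also get
$$1-p\ge\varepsilon_0\prod_{k\ge0}\big(1-(1-\varepsilon_{k+1})^{2N_k}\big)>0,$$
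since $2N_k\varepsilon_{k+1}=2^{k+1}$.

The number of individuals in phase $i$ is nondecreasing in time, and every burst increases it. It is eventually equal to a finite value $L_i$ on $\mathcal B$, and it tends to infinity off $\mathcal B$. For $a\in[0,1]^2$, put
$$\sigma_x(a)=\mathbb E_x\big[a_1^{L_1}a_2^{L_2};\ \mathcal B\big].$$
Conditioning on the first generation gives $\sigma(a)\in S$. Starting from level $k$, the probability of no burst tends to one as $k\to\infty$, so $\sigma_{\langle k,i\rangle}(a)\to a_i$.

Now take any $s\in S$. The offspring law in a burst does not depend on the phase, so
$$s_{\langle k,i\rangle}=(1-\varepsilon_k)s_{\langle k+1,i\rangle}+\varepsilon_kf_k$$
for some $f_k\in[0,1]$ that does not depend on $i$. Hence the limits $a_i=\lim_ks_{\langle k,i\rangle}$ exist, and
$$s_{\langle0,1\rangle}-s_{\langle0,2\rangle}=\kappa(a_1-a_2).\tag{A.1}$$
On $\mathcal B$, the martingale $s^{Z_n}$ tends to $a_1^{L_1}a_2^{L_2}$. If $a\ne(1,1)$, it tends to zero off $\mathcal B$, and so $s=\sigma(a)$. If $a=(1,1)$, then $s_{\langle0,1\rangle}=s_{\langle0,2\rangle}\ge p$.

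Let $\Lambda$ be the image of the continuous map $a\mapsto(\sigma_{\langle0,1\rangle}(a),\sigma_{\langle0,2\rangle}(a))$. Then $(p,p)\in\Lambda\subseteq[0,p]^2$. Suppose that two distinct points $a,a'$ have the same image. By (A.1), we may assume $a'=a+(t,t)$ with $t>0$. But then $\sigma_{\langle0,1\rangle}(a')-\sigma_{\langle0,1\rangle}(a)\ge\kappa t>0$, a contradiction. So the map is injective, and it is a homeomorphism onto $\Lambda$.

By Theorem 2, every $t\in(p,1]$ equals $s_{\langle0,1\rangle}$ for some $s\in S$. This $s$ must have $a=(1,1)$, so it projects to $(t,t)$. This proves the description of the projection.

Finally, if $A$ is finite, then $q(A)=\mathbf 1$. If $A$ is infinite, it contains infinitely many types of some phase $i$. Every type-$\langle k,i\rangle$ individual has a child of type $\langle k+1,i\rangle$, so $q_{\langle0,i\rangle}(A)=0$. In neither case does $q(A)$ project to $(p,p)$. ∎

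**Proof of Proposition 2.** Let $h_k=(k+1)^{-\alpha}$ and $P_{jk}=M_{jk}h_k/h_j$. Then
$$P_{k,k\pm1}=\frac{k+1\pm1}{2(k+1)},$$
so $P$ is stochastic and $Mh=h$. Let $(X_n)$ be the chain with matrix $P$ started at $0$. It is the Doob transform, by the function $k+1$, of simple random walk killed at $-1$. The killed walk visits each $k\ge0$ twice on average, so $\sum_n(P^n)_{0k}=2(k+1)$.

Since $(M^n)_{0k}=(P^n)_{0k}/h_k$, the expected total number of individuals of each type is finite. Hence $\tilde q=\mathbf 1$. The chain reaches $k+1$ from $k$ almost surely, so $\mu_k=h_k/h_{k+1}$ and $m_{0\to k}=(k+2)^\alpha$. This gives the statement about the series.

If $\alpha>2$, then $\sum_n(M^nh^2)_0=\sum_k2(k+1)^{1-\alpha}<\infty$, and $q<\mathbf 1$ by Corollary 2(ii).

Suppose $\alpha\le2$. A direct computation gives $\mathbb E[(X_{n+1}+1)^2\mid X_n]=(X_n+1)^2+3$. Therefore
$$(M^n\mathbf 1)_0=\mathbb E(X_n+1)^\alpha\le1+3n,$$
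and $q=\mathbf 1$ by Corollary 2(i) and irreducibility. ∎

**Proof of Proposition 3.** The restriction of $M$ to $\{0,1,2\}$ has spectral radius $\sqrt{7/4}>1$. So every entry of $\tilde q$ and of $\tilde q^\circ$ is less than one.

By (F2) and (F3) with $B=\{1\}$, whether $q=\tilde q$ holds is unaffected if we give type $1$ the geometric law with the same means. After this change, (C2) holds because the second moments are bounded and the non-zero means are at least $1/2$. Condition (C1) holds for the geometric type $1$. For a parent of type $k\ne1$, it holds for sets containing $k+1$ by assumption. For other sets, the mean number of children in the set is at most $3/4$, so it holds as well. By Theorem 6 and (F3), it is enough to show that $q^\circ=\tilde q^\circ$.

Let $c=\mathbf 1-q^\circ$ and $d=\mathbf 1-\tilde q^\circ$, so that $1>c_k\ge d_k>0$. Both sequences solve
$$u_{k+1}+u_{k-1}=\pi_k\frac{u_k}{1-u_k}\qquad(k\ge0),$$
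where $u_{-1}=0$, $\pi_0=1$ and $\pi_k=2k/(k+1)$ for $k\ge1$. If $\liminf_kc_k>0$, the second differences of $c$ would eventually exceed a positive constant. This is impossible for a bounded sequence, so $\liminf_kc_k=0$.

Let $E_k=c_{k+1}d_k-c_kd_{k+1}$, so that $E_{-1}=0$. Then
$$E_k-E_{k-1}=\pi_kc_kd_k\Big(\frac1{1-c_k}-\frac1{1-d_k}\Big)\ge0.$$
Thus $(E_k)$ is nondecreasing and $0\le E_k\le c_{k+1}$. It follows that $E_k=0$ for all $k$, and hence $c=d$. ∎

## References

1. A. Agresti. On the extinction times of varying and random environment branching processes. *J. Appl. Probab.* 12 (1975).
2. D. Bertacchi, P. Braunsteins, S. Hautphenne and F. Zucca. Extinction probabilities in branching processes with countably many types: a general framework. *ALEA* 19 (2022), 311–338.
3. D. Bertacchi and F. Zucca. Characterization of the critical values of branching random walks on weighted graphs through infinite-type branching processes. arXiv:0804.0224.
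4. D. Bertacchi and F. Zucca. Branching random walks with uncountably many extinction probability vectors. arXiv:1806.04101.
5. D. Bertacchi and F. Zucca. Strong survival and extinction for multitype branching processes via a new order for generating functions. arXiv:2403.01565.
6. P. Braunsteins and S. Hautphenne. Extinction in lower Hessenberg branching processes with countably many types. *Ann. Appl. Probab.* 29 (2019). Statements are numbered as in arXiv:1706.02919.
7. P. Braunsteins and S. Hautphenne. The probabilities of extinction in a branching random walk on a strip. *J. Appl. Probab.* 57 (2020); arXiv:1805.07634.
8. T. Hutchcroft. Transience and recurrence of sets for branching random walk via non-standard stochastic orders. arXiv:2011.06402.
9. G. Kersting. A unifying approach to branching processes in a varying environment. *J. Appl. Probab.* 57 (2020).
10. R. Lyons. Random walks, capacity and percolation on trees. *Ann. Probab.* 20 (1992).
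11. R. Lyons and Y. Peres. *Probability on Trees and Networks.* Cambridge University Press, 2016.
12. P. Maillard and O. Tough. Generalised principal eigenvalues and global survival of branching Markov processes. arXiv:2505.12127.
13. P. Marchal. The best bounds in a theorem of Russell Lyons. *Electron. Commun. Probab.* 3 (1998).
14. J. E. Moyal. Multiplicative population chains. *Proc. Roy. Soc. London Ser. A* 266 (1962).
15. R. Pemantle and Y. Peres. Galton–Watson trees with the same mean have the same polar sets. *Ann. Probab.* 23 (1995).
16. J. Tan and M. Zhang. Characterization of fixed points of infinite-dimensional generating functions. arXiv:2307.02981.
17. F. Zucca. Survival, extinction and approximation of discrete-time branching random walks. *J. Stat. Phys.* 142 (2011).
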